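\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Ubar}{\overline{U}_q^{H}\slt}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\qn}[1]{\{#1\}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sP}{\#\mathsf{P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

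\begin{document}
\title[The complexity of the Kashaev and ADO invariants]
{On the complexity of the Kashaev and ADO invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that, for every fixed $r\ge3$, computing the $r$-th
Kashaev invariant of a knot is $\sP$-hard. The same holds for the value of the
$r$-th Akutsu--Deguchi--Ohtsuki (ADO) invariant at any fixed typical algebraic
point. For $r=2$ these invariants are values of the Alexander polynomial, so we
obtain a dichotomy. The proof uses the nilpotent part of the twist on the
projective modules of the unrolled quantum group of $\slt$ to count perfect
matchings. It also applies to non-semisimple invariants of closed 3-manifolds.
\end{abstract}

\maketitle

\section{Introduction}
Quantum invariants are given by state sums with exponentially many terms. A few
of them, like the Alexander polynomial, can still be computed in polynomial
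time, and one would like to know which. Much is known for semi-simple theories.
Jaeger, Vertigan and Welsh \cite{JVW} showed that evaluating the Jones
polynomial at a non-zero algebraic number is $\sP$-hard unless this number is a
root of unity of order $1,2,3,4$ or $6$. Kuperberg \cite{Ku} proved hardness of
approximation at the other principal roots of unity. For 3-manifolds, dichotomies
were studied by Bridges and Samperton \cite{BS}, and Galindo \cite{Ga} recently
proved that the Reshetikhin--Turaev invariant of any non-pointed modular category
is $\sP$-hard. For algorithms with parameterized running time see \cite{Li}.

In this paper we consider the basic non-semisimple theory, which comes from the
unrolled quantum group $\Ubar$ at $q=e^{\pi\sqrt{-1}/r}$. It gives a knot
invariant $N_\alpha$ depending on $\alpha\in\C$, the ADO invariant \cite{ADO}.
When $\alpha$ is an integer not divisible by $r$, this is a colored Jones
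invariant of the semi-simple theory. Thus \cite{JVW} suggests, and for links
proves, hardness at the point $\alpha=2$ when $r\notin\{2,3,4,6\}$. All the other
values of $\alpha$ are called typical, and they carry the non-semisimple
information. Among them is $\alpha=0$, where $N_\alpha$ is the Kashaev invariant
of the Volume Conjecture \cite{Ka,MM}. To our knowledge, the complexity of the
Kashaev invariant was not known for any fixed $r\ge3$.

The purpose of this paper is to settle the question at every typical point. We
prove that \emph{if $\alpha$ is typical and $q^\alpha$ is algebraic, then
computing $N_\alpha$ on knots is in polynomial time for $r=2$ and is $\sP$-hard
for all $r\ge3$} (see Theorem \ref{T:main}). There are no exceptional values of
$\alpha$, and the orders $r=3,4,6$, where the Jones polynomial is easy, are not
exceptional either. The problem stays hard on knots for which all the semi-simple
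colored Jones invariants at $q$ are trivial. We deduce that the 3-manifold
invariants of \cite{CGP1} are $\sP$-hard (see Section \ref{S:closed}). Our
results concern exact computation; we make no claim about approximation.

The key idea comes from the description of the projective modules by Costantino,
Geer and Patureau-Mirand \cite{CGP}. On these modules a power of the twist has
the form $1+n$ with $n^2=0$, and the modified trace detects $n$. Hence $N_\alpha$
is an affine function of the number of twists along a null-homologous unknot. We
build a three parameter family of knots on which the coefficient of the product
of the parameters is non-zero (see Sections \ref{S:bands}--\ref{S:switch}).
Placing one copy on each edge of a bipartite graph produces the permanent (see
Section \ref{S:matchings}).

The use of twisting and interpolation in hardness proofs goes back to
\cite{JVW}. The nilpotent part of the action of a knot on projective modules is
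the logarithmic invariant of Murakami and Nagatomo \cite{MN}, and we compute it
with formulas of Habiro and Masbaum \cite{Ha,Ma}. That high powers of twists are
invisible to semi-simple invariants is well known, see for example \cite{Gi}.

\section{The unrolled quantum group and its knot invariants}\label{S:recall}
In this section we recall what we need from \cite{CGP}. Fix $r\ge2$. Set
$q^x=e^{\pi\sqrt{-1}x/r}$ and $\qn x=q^x-q^{-x}$. We say $\alpha\in\C$ is
\emph{typical} if $\alpha\in(\C\setminus\Z)\cup r\Z$.

\subsection{Projective modules}
Let $\cat$ be the ribbon category of finite dimensional weight modules over
$\Ubar$, with twist $\theta$. We write $q^H$ for the generator usually called
$K$, so that $\Delta(E)=1\otimes E+E\otimes q^H$ and
$\Delta(F)=q^{-H}\otimes F+F\otimes1$. The pivot is $q^{(1-r)H}$. We use the
central element
$$C=\qn1^2FE+q^{H+1}+q^{-H-1},$$
which is $\qn1^2$ times the Casimir element of \cite{CGP}. Let $\mt$ be the
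modified trace on projective modules. It is cyclic and satisfies
$\mt_{X\otimes Y}(f)=\mt_X(\ptr_R f)$. The following facts are proved in
\cite[Sections 5, 6 and 8]{CGP}.

\begin{enumerate}
\item[(a)] For typical $\alpha$, the $r$-dimensional module $V_\alpha$ of highest
weight $\alpha+r-1$ is simple and projective, with dual $V_{-\alpha}$ and quantum
dimension zero. The operators $E^{r-1}$ and $F^{r-1}$ are non-zero on it. Its
modified dimension is $\md(\alpha)=\md(-\alpha)=(-1)^{r-1}r\qn\alpha/\qn{r\alpha}\ne0$,
with $\md(0)=(-1)^{r-1}$.
\item[(b)] A projective module with integer weights is a direct sum of modules
$P_j\otimes\C^H_{kr}$, where $0\le j\le r-1$, $k\in\Z$ and $\C^H_{kr}$ is one
dimensional of weight $kr$. Here $P_j$ is the projective cover of the simple
module $S_j$, whose weights are $j,j-2,\ldots,-j$, and $P_{r-1}=V_0$. The only
eigenvalue of $C$ on $P_j$ is $c_j=q^{j+1}+q^{-j-1}$.
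\item[(c)] For $j\le r-2$, let $x_j\in\End(P_j)$ be the action of $C-c_j$. Then
$x_j$ factors through $S_j$ and $\End(P_j)=\C[x_j]/(x_j^2)$. Moreover,
$$\mt(x_j)=(-1)^{j+1}\qn{j+1}^2,\qquad
\theta_{P_j}=(-1)^jq^{\frac{j(j+2)}2}\Big(1-\frac{r-1-j}{\qn{j+1}}\,x_j\Big).$$
\item[(d)] For typical $\alpha$, the module $V_\alpha\otimes V_{-\alpha}$ is
isomorphic to $V_0\otimes V_0$, which is the direct sum of the $P_j$ with $j$
even and $0\le j\le r-1$.
\end{enumerate}

\subsection{Knot invariants}
A framed knot $K$, cut open into a long knot, defines an endomorphism $K_X$ of
each $X\in\cat$, natural in $X$. If $K$ has framing zero then $K_{V_\alpha}$ is a
scalar $N_\alpha(K)$. This is a Laurent polynomial in $q^\alpha$ with
coefficients in $\Q(q)$, and it is multiplicative under connected sum. For $r=2$
it is the Alexander polynomial up to a change of variable.

Let $J_m(K)$ be the $m$-dimensional colored Jones polynomial, equal to $1$ on the
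unknot, in the variable $v$ where the quantum integer $[2]$ is $v+v^{-1}$. Then
$N_0(K)=J_r(K)|_{v=q}$ is the Kashaev invariant $\langle K\rangle_r$, up to the
convention for mirror images \cite{MM}. We say $K$ is \emph{semi-simply trivial}
if $J_m(K)|_{v=q}=1$ for $1\le m\le r-1$.

\subsection{Twisting along unknots}
A \emph{twisting link} for $K$ is an unlink $y_1\cup\dots\cup y_m$ in the
complement of $K$ whose components have linking number zero with $K$. For
$s_1,\ldots,s_m\in\Z$, let $K(s_1,\ldots,s_m)$ be the knot obtained by performing
$4rs_i$ full twists along each $y_i$. This is a Dehn surgery, so the result only
depends on the isotopy class of $K\cup y_1\cup\dots\cup y_m$. It does not change
the framing.

\begin{lemma}[Twisting is affine]\label{L:affine}
For typical $\alpha$, the function $N_\alpha(K(s_1,\ldots,s_m))$ is a polynomial
of degree at most one in each $s_i$. If $K$ is semi-simply trivial then so is
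$K(s_1,\ldots,s_m)$.
\end{lemma}
\begin{proof}
Choose disjoint discs bounded by the $y_i$. The strands crossing the $i$-th disc
are colored by a tensor product $X$ of equally many copies of $V_\alpha$ and
$V_\alpha^*$, and twisting inserts $\theta_X^{4rs_i}$. If there is at least one
strand then $X$ is projective with even weights. The twist of
$P_j\otimes\C^H_{kr}$ is $\theta_{P_j}\otimes\Id$ times a fourth root of unity,
and $\theta_{V_0}$ is a $4r$-th root of unity. So (b) and (c) give
$\theta_X^{4r}=1+n_X$ with $n_X^2=0$. Thus $\theta_X^{4rs_i}=1+s_in_X$, and the
first claim follows.

The values $J_m(K)|_{v=q}$ with $m\le r-1$ can be computed in the semi-simple
Reshetikhin--Turaev category at $q$. There $\theta^{4r}=1$, which gives the
second claim.
\end{proof}

\section{The algebra of bands}\label{S:bands}
Until the end of Section \ref{S:switch}, fix $r\ge3$ and a typical $\alpha$. Set
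$V=V_\alpha$, $P=V\otimes V^*$ and $P'=V^*\otimes V$. Let $I$ be the set of even
integers $j$ with $0\le j\le r-2$.

The numbers $c_0,\ldots,c_{r-1}$ are distinct. So by (c) and (d), both $\End(P)$
and $\End(P')$ are identified with the $r$-dimensional commutative algebra
$$\A=\prod_{j\in I}\C[x_j]/(x_j^2)\quad(r\text{ even}),\qquad
\A=\C\times\prod_{j\in I}\C[x_j]/(x_j^2)\quad(r\text{ odd}),$$
where the factor $\C$ is $\End(P_{r-1})$. This algebra is generated by $C$. Its
radical $\Rad$ is spanned by the $x_j$, and $\Rad^2=0$. For $f\in\A$ we denote by
$f(j)$ the eigenvalue of $f$ on $P_j$.

Two elements of $\Rad$ play a special role. The first is $e=\coev\circ\ev$. It is
non-zero, factors through the unit object and has square zero, so it is a
non-zero multiple of $x_0$. It satisfies $\mt(fe)=f(0)\md(\alpha)$. The second is
\begin{equation}\label{E:n}
n=\theta^{4r}-1=-4r\sum_{j\in I}\frac{r-1-j}{\qn{j+1}}\,x_j .
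\end{equation}
By (c), for every $f\in\A$ we have
\begin{equation}\label{E:trn}
\mt(fn)=8r\sqrt{-1}\,\sum_{j\in I}(r-1-j)\sin\frac{\pi(j+1)}r\;f(j).
\end{equation}
Notice that the coefficients of the $f(j)$ in this sum are all positive.

By a \emph{tangle} we mean, in this section, a framed oriented tangle from $P$ to
$P$ or from $P'$ to $P'$, with two arcs and no closed component. We use the same
letter for a tangle and for its value in $\A$. A tangle is \emph{vertical} if its
arcs join the bottom to the top, and \emph{horizontal} otherwise. A composition of
one horizontal tangle with vertical ones is horizontal, and its closure is a knot.
A \emph{band} is the antiparallel 2-cable of a framed long knot $K$. It is
vertical and its value is $K_P$.

\subsection{The value of a band}
Habiro \cite{Ha} associates to a knot $K$ Laurent polynomials
$a_k(K)\in\Z[v^{\pm2}]$, with $a_0=1$, such that
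$$J_m(K)=\sum_{k\ge0}a_k(K)\prod_{i=1}^k(v^{2m}+v^{-2m}-v^{2i}-v^{-2i}).$$
For the figure-eight knot all the $a_k$ are equal to $1$. Define
$$\sigma_k=\prod_{i=1}^k\big(C^2-(q^i+q^{-i})^2\big)\in\A .$$
For $j\in I$ let $h=\min(j+1,r-1-j)$. On $P_j$, the factor of index $h$ equals
$C^2-c_j^2=2c_jx_j$. So for $k\ge h$,
\begin{equation}\label{E:sigma}
\sigma_k|_{P_j}=2c_jx_j\prod_{1\le i\le k,\ i\ne h}
\Big(2\cos\frac{2\pi h}r-2\cos\frac{2\pi i}r\Big).
\end{equation}
This vanishes if $k\ge r-h$. Indeed, either the factor $i=r-h$ is zero, or
$h=r/2$ and $c_j=0$. On $P_{r-1}$ we have $C^2=4$, so $\sigma_k$ is a positive
scalar there for $k\le r-1$ and is zero for $k\ge r$. In particular $\sigma_k=0$
in $\A$ for $k\ge r$.

\begin{lemma}\label{L:habiro}
If $K$ has framing zero then $K_P=\sum_{k=0}^{r-1}a_k(K)|_{v=q}\;\sigma_k$.
\end{lemma}
\begin{proof}
By naturality and (d) we can replace $P$ by $V_0\otimes V_0$. Let $Y$ be the
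$r$-dimensional simple module of quantum $\slt$ at a generic parameter $v$. In the
standard basis, the matrices of the generators and of the braiding on $Y$ are
regular at $v=q$ and specialize to those of $V_0$. The pivots $v^H$ and
$q^{(1-r)H}$ also agree at $v=q$ on even weights. Hence $K_{Y\otimes Y}$
specializes to $K_{V_0\otimes V_0}$.

Now $Y\otimes Y$ is a direct sum of simple modules of dimensions $m\le2r-1$. On
such a summand $C$ acts by $v^m+v^{-m}$ and $K$ acts by $J_m(K)$. Therefore
$$K_{Y\otimes Y}=\sum_{k=0}^{2r-2}a_k(K)\prod_{i=1}^k\big(C^2-(v^i+v^{-i})^2\big),$$
and we set $v=q$.
\end{proof}

\begin{lemma}[Cutting a band]\label{L:cut}
The element $e\in\A$ is a linear combination of bands.
\end{lemma}
\begin{proof}
The span $\mathcal B$ of the bands is a subalgebra of $\A$, since composition of
bands is connected sum. It contains $\theta$, $n$ and the figure-eight band
$w=\sum_{k=0}^{r-1}\sigma_k$. We have $\theta(0)=w(0)=1$.

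Let $j\in I\setminus\{0,r-2\}$. We claim that $\theta(j)\ne1$ or $w(j)\ne1$.
Suppose $\theta(j)=1$. Then $(j+1)^2\equiv1$ mod $4r$, so $q^2\mapsto q^{2(j+1)}$
is an automorphism of $\Q(q^2)$. It sends $w(j)$ to
$$\sum_{k=0}^{r-1}\prod_{i=1}^k
\Big(2\cos\frac{2\pi}r-2\cos\frac{2\pi i(j+1)}r\Big).$$
All the factors are non-negative because $r$ does not divide $i(j+1)$. The factor
$i=1$ is positive because $j+1\not\equiv\pm1$ mod $r$. So this sum is greater than
$1$ and the claim follows. Thus there is $y_j\in\mathcal B$ with $y_j(0)=1$ and
$y_j(j)=0$. The product $y=\prod_jy_j^2$ vanishes on all these $P_j$, and
$y(0)=1$.

If $r$ is odd, then $n$ vanishes on $P_{r-1}$ and $yn$ is a non-zero multiple of
$x_0$. Suppose $r$ is even. By \eqref{E:sigma}, on both $P_0$ and $P_{r-2}$ we
have $\sigma_k=\beta_k\sigma_1$ for $1\le k\le r-1$, where
\begin{equation}\label{E:beta}
\beta_k=\prod_{i=2}^k\Big(2\cos\frac{2\pi}r-2\cos\frac{2\pi i}r\Big)>0
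\ \text{ for }k\le r-2,\qquad\beta_{r-1}=0.
\end{equation}
So on these two modules $w-1=\beta\sigma_1$ with $\beta=\sum_k\beta_k>0$. On the
other hand, \eqref{E:n} shows that $\frac{\qn2}{2r}n$ equals $(1-r)\sigma_1$ on
$P_0$ and $\sigma_1$ on $P_{r-2}$. Therefore
$$y\Big(\frac{w-1}\beta-\frac{\qn2}{2r}\,n\Big)=2rc_0\,x_0 ,$$
and $c_0\ne0$ because $r\ne2$.
\end{proof}

\subsection{The quarter turn}
For $f\in\End(P)$ or $f\in\End(P')$, set
$$\rho(f)=(\ev\otimes\Id\otimes\Id)\circ(\Id\otimes f\otimes\Id)
\circ(\Id\otimes\Id\otimes\coev),$$
with the duality morphisms dictated by the orientations. This is the rotation of
$f$ by a quarter turn. It gives linear isomorphisms between $\End(P)$ and
$\End(P')$ which exchange vertical and horizontal tangles. We have $\rho(1)=e$ and
$\rho(e)=1$. If $\tau$ is a band then so is $\rho(\rho(\tau))$.

\begin{lemma}\label{L:rho}
Let $f\in\End(P')$.
\begin{enumerate}
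\item We have $\rho(f)(0)=\mt(f)/\md(\alpha)$.
\item If $r$ is even and $f$ is a non-zero element of $\Rad$, then
$\rho(f)(j)\ne0$ for some $j\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compose with the evaluation $P\to\C$. We have
$\ev\circ\rho(f)=\rho(f)(0)\ev$. By the definition of $\rho$, the same morphism is
$\ev$ times the scalar $\ptr_R(f)$, and this scalar is $\mt(f)/\md(\alpha)$.

For (2), $f$ factors through $\bigoplus_{j\in I}S_j$. So it kills the weight
spaces of $P'$ whose weight has absolute value greater than $r-2$. In the formula
for $\rho(f)$, suppose the second strand enters with weight $\nu$ and leaves with
weight $\lambda$. Then $f$ is applied to a vector of weight $\nu-\lambda$. Hence
$\rho(f)$ changes the weight of each tensor factor by at most $r-2$.

The operator $\Delta(C)$ changes the weight of the first factor by $0$ or $\pm2$.
Its component raising this weight is $\qn1^2q^{-H}E\otimes Fq^H$, and by (a) the
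$\ell$-th power of this component is non-zero for $\ell\le r-1$. So a polynomial
in $C$ of degree $\ell\le r-1$ has a non-zero component raising the weight by
$2\ell$. Every element of $\A$ is such a polynomial. It follows that $\rho(f)$ is
a non-zero polynomial in $C$ of degree at most $r/2-1$. It cannot vanish at the
$r/2$ distinct points $c_j$, $j\in I$.
\end{proof}

\section{Double twist knots}\label{S:double}
Let $K_{p,p'}$ be the knot obtained from one component of the Borromean rings by
performing $p$ and $p'$ full twists along the other two. Write
$\qn m_v=v^m-v^{-m}$ and $\qn m_v!=\qn m_v\cdots\qn1_v$. By Habiro
\cite[Section 14]{Ha} and Masbaum \cite{Ma}, up to the convention for mirror
images,
\begin{equation}\label{E:double}
a_k(K_{p,p'})=(-1)^k\gamma_{k,p}\gamma_{k,p'},\qquad
\gamma_{k,p}=\sum_{i=0}^kR_{k,i}\,v^{2pi(i+1)},
\end{equation}
where
$$R_{k,i}=(-1)^i\frac{\qn k_v!\,\qn{2i+1}_v}{\qn{k+i+1}_v!\,\qn{k-i}_v!}.$$
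The $\gamma_{k,p}$ are Laurent polynomials with integer coefficients, and
$\gamma_{k,0}=0$ for $k\ge1$. For $s,u\in\Z$, let $D_{s,u}$ be the band of the
zero framed knot $K_{4rs,4ru}$.

\begin{lemma}[The value of $D_{s,u}$]\label{L:z}
We have $D_{s,u}=1-su\,z$ in $\A$, where
$$z=\sum_{r/2\le k\le r-1}|g_k|^2\sigma_k$$
for some complex numbers $g_k$ with $g_{\lceil r/2\rceil}\ne0$.
\end{lemma}
\begin{proof}
Let $1\le k\le r-1$. The function $R_{k,i}$ has a simple pole at $v=q$ if
$k+i+1\ge r$ and $2i+1\ne r$, and it is regular there otherwise. Since
$\sum_iR_{k,i}=0$, we have
$\gamma_{k,4rs}=\sum_iR_{k,i}(v^{8rsi(i+1)}-1)$. Letting $v$ tend to $q$ gives
$$\gamma_{k,4rs}(q)=s\,g_k,\qquad
g_k=\frac{8r}q\sum_{i=0}^ki(i+1)\Res_{v=q}R_{k,i}.$$
If $k<r/2$ there is no pole and $g_k=0$. If $k=\lceil r/2\rceil$, exactly two
indices give a pole, namely $i=k$ and $i=r-1-k$. Their residues are opposite and
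their values of $i(i+1)$ are different, so $g_k\ne0$.

From \eqref{E:double} we see that
$(-1)^k\gamma_{k,p}(v)=\gamma_{k,-p}(v^{-1})$. Hence
$(-1)^k\gamma_{k,4ru}(q)=-u\,\overline{g_k}$, and $a_k(K_{4rs,4ru})$ takes the
value $-su|g_k|^2$ at $v=q$. We conclude with Lemma \ref{L:habiro}.
\end{proof}

\begin{prop}\label{P:nonzero}
There is an integer $k\ge1$ such that $\mt\big(n\,\rho(z)^k\big)\ne0$.
\end{prop}
\begin{proof}
We first show that $\rho(z)(j)\ne0$ for some $j\in I$.

Suppose $r$ is even. For each $j\in I$ we have $h\le r/2$, so \eqref{E:sigma}
shows that $z\in\Rad$. By \eqref{E:beta}, on $P_0$ the element $z$ equals
$2c_0x_0\sum_k|g_k|^2\beta_k$. This is non-zero because $r/2\le r-2$. So Lemma
\ref{L:rho}(2) applies.

Suppose $r$ is odd. By Lemma \ref{L:rho}(1) it is enough to see that
$\mt(\sigma_k)>0$ for $r/2\le k\le r-1$. The summand $P_{r-1}$ gives a positive
contribution, since $\md(0)=1$. For $j\in I$ we have
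$\mt(x_j)=4\sin^2(\pi(j+1)/r)>0$. The product in \eqref{E:sigma} is either zero or
has exactly $h-1$ negative factors. If $j+1<r/2$ then $h$ is odd and $c_j>0$. If
$j+1>r/2$ then $h$ is even and $c_j<0$. In both cases $P_j$ gives a non-negative
contribution.

Let now $\lambda_1,\ldots,\lambda_\ell$ be the distinct non-zero numbers among the
$\rho(z)(j)$, $j\in I$. We have shown that $\ell\ge1$. By \eqref{E:trn},
$$\mt\big(n\,\rho(z)^k\big)=\sqrt{-1}\,\sum_{i=1}^\ell\mu_i\lambda_i^k
\quad\text{for all }k\ge1,$$
with every $\mu_i>0$. By the Vandermonde determinant this is non-zero for some
$k\le\ell$.
\end{proof}

\begin{rem}
For $r=2$ the element $z$ is a multiple of $\sigma_1=C^2$, which vanishes on $P$.
So the proposition fails for the Alexander polynomial, as it should.
\end{rem}

\section{Switches}\label{S:switch}
Consider a ball containing a long knot $W$ and a three component link
$x\cup x'\cup y$ disjoint from $W$. We assume that $y$ lies in the interior, and
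that each of $x$ and $x'$ meets the boundary sphere in one short arc, called its
\emph{base}. All the discs below lie in the ball and meet the sphere only in the
bases.

\begin{defi}\label{D:switch}
This configuration is a \emph{switch} if the following two conditions hold.
\begin{enumerate}
\item The curves $x$, $x'$ and $y$ bound disjoint discs, each of which has
algebraic intersection zero with $W$.
\item The curves $x$ and $x'$ bound disjoint discs which miss $W$. These discs are
allowed to meet $y$.
\end{enumerate}
By (1), $x\cup x'\cup y$ is a twisting link for $W$. We denote by $b_\alpha$ the
constant term of the polynomial $N_\alpha(W(s,s',u))$, and by $c_\alpha$ its
coefficient of $ss'u$.
\end{defi}

\begin{prop}[Existence of switches]\label{P:switch}
There is a switch such that $b_\alpha\ne0$, $c_\alpha\ne0$ and $W$ is semi-simply
trivial.
\end{prop}
\begin{proof}
Let $B$ be any vertical tangle from $P$ to $P$. Let $W$ be the long knot obtained
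by closing the right strand of $B\circ\rho(D_{0,0})$. The box $\rho(D_{0,0})$
contains the other two components $x$ and $y$ of the Borromean rings. Let $x'$ be
a round circle around the two strands between this box and $B$. Then
$W(s,s',u)$ is the closure of
$$B\circ\theta^{4rs'}\circ\rho(D_{s,u}).$$
To place the bases, we take the Borromean rings in their standard Brunnian
position in a ball, in which $x$ has a base and deleting any one component leaves
a trivial tangle. We then pull this base and a short arc of $x'$ to the outer
sphere, perpendicularly to the plane of the diagram.

Condition (1) holds because $x\cup y$ is trivial in its box, $x'$ bounds a flat
disc outside the box, and the discs only meet $W$ in pairs of antiparallel
strands. If $y$ is deleted, then $x$ separates from the band and retracts to its
base. The box is now the planar tangle $e$, and $x'$ slides off its cup. This
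gives condition (2), so we have a switch.

Let $\lambda\ne0$ be the power of $\theta_V$ which corrects the framing of $W$ to
zero. By Lemma \ref{L:z},
$$N_\alpha(W(s,s',u))=\frac\lambda{\md(\alpha)}\,
\mt\big(B\,(1+s'n)(e-su\,\rho(z))\big).$$
Therefore
$$b_\alpha=\lambda B(0),\qquad
c_\alpha=-\frac\lambda{\md(\alpha)}\,\mt\big(B\,n\,\rho(z)\big).$$

It remains to choose $B$. Let $k$ be as in Proposition \ref{P:nonzero}. For
$m\in\Z$ and $\tau_2,\ldots,\tau_k\in\End(P)$, set
$$B_m=\prod_{i=2}^k\rho\big(D_{m,m}\circ\rho(\tau_i)\big),$$
which is the identity if $k=1$. Its value is polynomial in $m$ and linear in each
$\tau_i$. If all the $\tau_i$ are equal to $e$, then $B_m=(e-m^2\rho(z))^{k-1}$.
As $en=0$, in this case
$$\mt\big(B_m\,n\,\rho(z)\big)=(-m^2)^{k-1}\,\mt\big(n\,\rho(z)^k\big),$$
which is a non-zero polynomial in $m$. By Lemma \ref{L:cut} and multilinearity,
we can choose the $\tau_i$ to be \emph{bands} in such a way that the left hand
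side is still a non-zero polynomial in $m$.

With this choice $B_m$ is a vertical tangle. For $m=0$ it is a band, so its
eigenvalue on $P_0$ is $1$. Thus $B_m(0)$ is also a non-zero polynomial in $m$.
Choose an integer $m$ which is a root of neither polynomial and take $B=B_m$.
Then $b_\alpha\ne0$ and $c_\alpha\ne0$.

Finally, the closure of $B_0\circ e$ is the boundary of a band with two free ends,
so it is the unknot. The knot $W$ is obtained from it by twisting along the
Borromean curves in the boxes $D_{m,m}$. By Lemma \ref{L:affine}, $W$ is
semi-simply trivial.
\end{proof}

\section{Counting perfect matchings}\label{S:matchings}
Fix a switch. Let $G$ be a bipartite graph with $p$ left vertices, $p$ right
vertices and edge set $\mathcal E$, where $|\mathcal E|\ge p$. Let
$\operatorname{per}(G)$ be its number of perfect matchings. Computing
$\operatorname{per}(G)$ is $\sP$-hard by Valiant's theorem \cite{Va}.

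We associate to $G$ a knot $K_G$ and a twisting link. Thread disjoint small balls,
one for each edge $\varepsilon$, on a round circle. In each ball replace the
circle by a copy $(W_\varepsilon,x_\varepsilon,x'_\varepsilon,y_\varepsilon)$ of
the switch. The knot $K_G$ is the resulting connected sum of the $W_\varepsilon$.

For each vertex $a$ choose a disc with one long thin leg for each edge
$\varepsilon$ at $a$. The leg ends on the base of $x_\varepsilon$ if $a$ is a left
vertex, and on the base of $x'_\varepsilon$ otherwise. These discs are taken
disjoint from each other, from $K_G$ and from the interiors of the balls. Let
$X_a$ be the boundary of the disc, with the end of each leg replaced by the rest
of the corresponding curve $x_\varepsilon$ or $x'_\varepsilon$. By condition (1)
of Definition \ref{D:switch}, the curves $X_a$ and $y_\varepsilon$ form a twisting
link for $K_G$. Let $K_G(s,u)$ be the knot obtained when the parameter of every
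$X_a$ is $s$ and that of every $y_\varepsilon$ is $u$.

\begin{prop}\label{P:per}
For every typical $\alpha$, the function $N_\alpha(K_G(s,u))$ is a polynomial of
degree at most $2p$ in $s$ and at most $|\mathcal E|$ in $u$. Its coefficient of
$s^{2p}u^p$ is
$$b_\alpha^{\,|\mathcal E|-p}\,c_\alpha^{\,p}\,\operatorname{per}(G).$$
\end{prop}
\begin{proof}
Give independent parameters $s_a$ and $u_\varepsilon$ to the curves. By Lemma
\ref{L:affine} we get a polynomial $\Phi$ of degree at most one in each variable,
which proves the first statement. The coefficient we want is the sum, over the
subsets $M\subset\mathcal E$ with $p$ elements, of the coefficient of
$$m_M=\prod_as_a\prod_{\varepsilon\in M}u_\varepsilon$$
in $\Phi$. To compute the coefficient of $m_M$ we can set $u_\varepsilon=0$ for
all $\varepsilon\notin M$, that is, delete these curves $y_\varepsilon$. By
condition (2), the parts of the $X_a$ lying in the corresponding balls can then be
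pushed onto their bases. After this, the legs leading to these balls have free
ends and can be retracted.

If some vertex $a$ lies on no edge of $M$, then all the legs of $X_a$ retract. So
$X_a$ bounds a disc disjoint from the rest of the link. The specialization of
$\Phi$ does not depend on $s_a$, and the coefficient of $m_M$ is zero.

Otherwise the $p$ edges of $M$ cover the $2p$ vertices, so $M$ is a perfect
matching. Each $X_a$ has exactly one leg left, and it retracts into the ball at
the end of this leg. All the twisting curves now lie in the balls, so the twisted
knot is a connected sum. The specialization of $\Phi$ is
$$b_\alpha^{\,|\mathcal E|-p}\prod_{\varepsilon=(a,a')\in M}
N_\alpha\big(W(s_a,s_{a'},u_\varepsilon)\big),$$
in which $m_M$ has coefficient $b_\alpha^{\,|\mathcal E|-p}c_\alpha^{\,p}$.
\end{proof}

When $q^\alpha$ is algebraic, \emph{computing $N_\alpha$} is the problem whose
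input is a knot diagram and whose output is the invariant, written in a fixed
basis of the number field $\Q(q,q^\alpha)$. Both $r$ and $\alpha$ are fixed.
Hardness refers to polynomial time Turing reductions.

\begin{theo}\label{T:main}
Let $\alpha$ be typical and suppose $q^\alpha$ is algebraic.
\begin{enumerate}
\item If $r=2$ then $N_\alpha$ can be computed in polynomial time.
\item If $r\ge3$ then computing $N_\alpha$ is $\sP$-hard, even on semi-simply
trivial knots.
\end{enumerate}
\end{theo}
\begin{proof}
For $r=2$ the invariant is a value of the Alexander polynomial, which is a
determinant. Let $r\ge3$ and fix a switch as in Proposition \ref{P:switch}. It
depends on $r$ and $\alpha$ but not on $G$.

The discs of condition (1) meet $W$ in a fixed number of points, and the legs can
be drawn with $O(|\mathcal E|^2)$ crossings. Shrink each disc bounded by a curve
$X_a$ along its legs, dragging the strands which cross it. This gives, in
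polynomial time, a diagram of $K_G$ in which every twisting curve is a small
circle around $O(|\mathcal E|)$ parallel strands. Hence diagrams of the knots
$K_G(s,u)$ with $0\le s\le2p$ and $0\le u\le|\mathcal E|$ can be produced in
polynomial time. These knots are semi-simply trivial by Lemma \ref{L:affine}.

From their invariants, Lagrange interpolation gives the coefficient of
$s^{2p}u^p$ in $N_\alpha(K_G(s,u))$. The constants $b_\alpha$ and $c_\alpha$ are
non-zero elements of $\Q(q,q^\alpha)$. So by Proposition \ref{P:per} one division
gives $\operatorname{per}(G)$.
\end{proof}

Taking $\alpha=0$ we obtain the following.

\begin{cor}
For every fixed $r\ge3$, computing the Kashaev invariant $\langle K\rangle_r$ of a
knot is $\sP$-hard. In particular, so is computing its $r$-th ADO polynomial.
\end{cor}

\section{Closed 3-manifolds}\label{S:closed}
In this last section we consider the invariant $\mathsf N_r(M,\omega)$ of a closed
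3-manifold $M$ with a class $\omega\in H^1(M;\C/2\Z)$, defined in \cite{CGP1} when
$r$ is not divisible by $4$. Fix $\alpha\in\Q\setminus\Z$. Let $M_K$ be obtained
by zero surgery on a knot $K$, and let $\omega_\alpha$ be the class with value
$\alpha$ on the meridian. Up to a non-zero constant depending only on $r$, the
definition reads
\begin{equation}\label{E:surgery}
\mathsf N_r(M_K,\omega_\alpha)=\sum_{k\in H_r}\md(\alpha+k)^2N_{\alpha+k}(K),
\qquad H_r=\{1-r,3-r,\ldots,r-1\}.
\end{equation}

\begin{theo}
Let $r\ge3$ be not divisible by $4$. Then computing
$\mathsf N_r(M_K,\omega_\alpha)$ from a diagram of $K$ is $\sP$-hard.
\end{theo}
\begin{proof}
Fix $k_0\in H_r$ and a switch with $b_{\alpha+k_0}c_{\alpha+k_0}\ne0$. Let
$1\le i,\ell\le r$. Add to $G$ a set of $\ell$ disjoint edges with new vertices,
which does not change $\operatorname{per}(G)$. Then take the connected sum of the
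knots of Section \ref{S:matchings} with $i$ more copies of $W$. By Proposition
\ref{P:per} and \eqref{E:surgery}, the invariants of the zero surgeries on these
knots determine, by interpolation, the product of $\operatorname{per}(G)$ with
$$\Gamma_{i,\ell}=\sum_{k\in H_r}\md(\alpha+k)^2\,
b_{\alpha+k}^{\,|\mathcal E|-p+i}\,c_{\alpha+k}^{\,p+\ell}.$$

Discard the terms with $b_{\alpha+k}c_{\alpha+k}=0$, and group the others
according to the pair $(b_{\alpha+k},c_{\alpha+k})$. There is at least one group
and there are at most $r$. The numbers $\md(\alpha+k)$ are real and non-zero, so
the sum of their squares over a group is positive. The vectors
$(b^ic^\ell)_{1\le i,\ell\le r}$ attached to the different pairs $(b,c)$ are
linearly independent, again by the Vandermonde determinant. So some
$\Gamma_{i,\ell}$ is non-zero. These $r^2$ numbers can be computed in polynomial
time, and dividing by a non-zero one gives $\operatorname{per}(G)$.
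\end{proof}

The theorem includes the case $r=3$, where the semi-simple $\slt$ category is
pointed and so is not covered by the hardness theorem of \cite{Ga}.

\end{document}
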